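\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\pt{{pt}}
\def\CT{\operatorname{CT}}

\begin{document}

\title[A recursion for Donaldson invariants]
{A recursion for the Donaldson invariants of rational surfaces and two conjectures of Ellingsrud and G\"ottsche}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a rational surface $S$ the Donaldson invariants $\Phi^{S,L}_{c_1}$ depend on the chamber of the polarisation $L$. Ellingsrud and G\"ottsche \cite{E-G}, building on work of Kotschick and Lisca \cite{K-L}, gave an algorithm which computes them for $L$ in a subcone of the ample cone. With it they tabulated the invariants of $\P_2$ in degrees below $50$, and the data led them to several conjectures.

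The wall-crossing terms were afterwards expressed through modular forms by G\"ottsche \cite{G}, assuming the Kotschick--Morgan conjecture. For algebraic surfaces that assumption was removed in \cite{G-N-Y} and \cite{Moc}. As a result every invariant of a rational surface is the constant term of an explicit $q$-series, see also \cite{G-Z}. For $\P_2$ these series involve mock modular forms \cite{M-W}, \cite{M-O1}, \cite{G-M-O}, and the growth of the invariants was studied numerically in \cite{K-M-M-N}. The constant terms are sums of many terms of both signs. So they do not show the sign of an invariant or the power of $2$ dividing it, and as far as we know the conjectures of \cite{E-G} on these questions have remained open.

In this paper we show that the invariants satisfy one linear recursion, the same for all rational surfaces, all $c_1$ and all generic polarisations. Let $\kappa\in\operatorname{Sym}^2H_2(S,\Q)$ be the inverse of the intersection form $q_S$. Then for $\alpha\in H_2(S,\Q)$ and $N=a+2j+2$ we have (theorem \ref{rec})
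$$(N+3)\,\Phi(\alpha^a\pt^{j+1})=\Phi(\kappa\,\alpha^a\pt^j)+a(a-1)q_S(\alpha)\,\Phi(\alpha^{a-2}\pt^j)+8j\,\Phi(\alpha^a\pt^{j-1}).$$
In particular the point class can always be eliminated. The recursion comes from a heat equation for the wall-crossing terms. Differential equations of another kind were used in \cite{F-S} and \cite{G} to find the blowup and wall-crossing formulas, and in \cite{Mu} for manifolds with $b_+>1$.

For $\P_2$ the recursion determines the whole table of $SO(3)$-invariants from its first column, and also from its last column. Read in one direction it shows that all $SO(3)$-invariants are positive (theorem \ref{so}). The same holds for all $SU(2)$-invariants in the stable range (theorem \ref{su}), as Kotschick had observed in the tables of \cite{E-G}.

Read in the other direction it controls the powers of $2$. Conjecture 4.5 of \cite{E-G} says that the $SO(3)$-invariants of $\P_2$ of any fixed degree are odd positive integers, up to a common power of $2$. We give a criterion for the oddness and use it to prove the conjecture in infinitely many degrees (theorem \ref{true}). We then show that the conjecture is nevertheless false: it fails in degree $30716$ (theorem \ref{false}). The proof can be checked by hand.

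Finally we settle conjecture 5.3 of \cite{E-G} on the universal polynomials in the wall-crossing formula. Its first part, on their leading terms, is true. Its second part, on the signs of their coefficients, fails infinitely often (theorem \ref{wallthm}).

\section{Background material}

Throughout, $S$ is a smooth rational surface over $\C$. We identify $H^2(S,\Z)$ with $H_2(S,\Z)$. References to \cite{E-G} use the numbering of the arXiv version.

\begin{nota}
Let $A(S)$ be the polynomial algebra on $H_2(S,\Q)$ and the point class $\pt$, with weights $1$ and $2$. Let $A_N(S)$ be its part of weight $N$. We write $\Phi^{S,L}_{c_1}:A(S)\to\Q$ for the Donaldson invariants with the algebro-geometric sign conventions of \cite{E-G} and \cite{G-N-Y}. They vanish on $A_N(S)$ unless $N\equiv-c_1^2-3\pmod 4$. We will only deal with finitely many degrees at a time, and we call an ample class $L$ generic if it lies on no wall for these degrees.
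\end{nota}

\subsection{Modular forms}
For $|x|<1$ let
$$\theta_2=\sum_{n\in\Z}x^{(n+1/2)^2},\qquad\theta_3=\sum_{n\in\Z}x^{n^2},\qquad\theta_4=\sum_{n\in\Z}(-1)^nx^{n^2}.$$
We put $D=x\,d/dx$, and $\CT$ denotes the coefficient of $x^0$. Let $\sigma(j)$ be the sum of the divisors of $j$, and $\sigma'(j)$ the sum of its odd divisors. We define
$$f=\tfrac12\theta_2\theta_3,\qquad G=\theta_2^4+\theta_3^4=1+24\sum_{j>0}\sigma'(j)x^j,\qquad V=-D\log\theta_4,$$
$$u=\frac{G}{4f^2},\qquad T=\frac{V}{2f^2},\qquad w=\frac{\theta_4^8}{f^4}=x^{-1}\prod_{k>0\text{ odd}}(1-x^k)^{24}.$$
Then $D\log w=-G$, and $\theta_3^4=\theta_2^4+\theta_4^4$ gives $16u^2=w+64$. Also $12V=G-E_2$, where $E_2=1-24\sum\sigma(n)x^{2n}$.

\begin{lem}\label{diff}
We have
$$D\log\theta_4=-2Tf^2,\qquad D\log f=(u-4T)f^2,$$
$$Du=(8-2u^2)f^2,\qquad DT=(1-2uT+4T^2)f^2.$$
\end{lem}

\begin{proof}
Put $\psi_i=D\log\theta_i$. We use the classical identities $\psi_2-\psi_4=\theta_3^4/4$ and $\psi_3-\psi_4=\theta_2^4/4$, and Halphen's equations $D(\psi_i+\psi_j)=4\psi_i\psi_j$ for $i\ne j$. The first two give $D\log f=G/4-2V$ and $DG=32f^4-4GV$. Halphen's equations give $D\psi_4=2\psi_4^2-2(\psi_2-\psi_4)(\psi_3-\psi_4)$, that is, $DV=2f^4-2V^2$. Now substitute the definitions of $u$ and $T$.
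\end{proof}

\subsection{The wall-crossing formula}
For $\xi\in H^2(S,\Z)$ and $\alpha\in H_2(S,\Q)$ put
$$\Psi_\xi=x^{-\xi^2/4}\,\theta_4^{K_S^2}\,f^{-3}\exp\Big(\frac{\sqrt{-1}\,(\xi\cdot\alpha)}{2f}+Tq_S(\alpha)+yu\Big),$$
a formal power series in $\alpha$ and $y$. Define a linear form $\delta_\xi$ on $A(S)$ by
\begin{equation}\label{delta}
\delta_\xi\big(e^{\alpha+y\,\pt}\big)=\sqrt{-1}^{\;\xi\cdot K_S+1}\,\CT\Psi_\xi .
\end{equation}

\begin{thm}[\cite{G}, \cite{G-N-Y}, \cite{Moc}]\label{wall}
Let $c_1$ be not divisible by $2$, and let $L_+$, $L_-$ be generic ample classes. Then
$$\Phi^{S,L_+}_{c_1}-\Phi^{S,L_-}_{c_1}=\sum_\xi\delta_\xi,$$
where $\xi$ runs through the classes with $\xi\equiv c_1\pmod 2$ and $\xi\cdot L_-<0<\xi\cdot L_+$. In each degree the sum is finite.
\end{thm}

This is theorem 4.2 of \cite{G-N-Y}, as extended in section 5 there; our $x$ is their $q^{1/2}$. If $L_\pm\cdot K_S<0$, all the walls are good and the proof in \cite{G-N-Y} applies as it stands. For other walls one also needs \cite{Moc}, as explained in the introduction of \cite{G-N-Y}. Sections 4 and 5 below use only good walls.

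The next lemma goes back to Qin \cite{Q}.

\begin{lem}\label{van}
Let $F$ be the fibre class of a morphism $S\to\P_1$ with general fibre $\P_1$. Let $c_1\cdot F$ be odd and $L$ ample. Then $\Phi^{S,F+\epsilon L}_{c_1}$ vanishes in any given degree for small $\epsilon>0$.
\end{lem}

\begin{proof}
A semistable sheaf for such a polarisation has semistable restriction to the generic fibre \cite[section 5.3]{H-L}. There is no semistable bundle of rank $2$ and odd degree on $\P_1$, so the moduli space is empty.
\end{proof}

\subsection{Blowup formulas}
Let $\widehat S$ be the blowup of $S$ in a point, with exceptional divisor $E$ and polarisation $L-\epsilon E$ for small $\epsilon>0$. For $z\in A(S)$ we have (see \cite{F-S}, \cite[section 2.3]{E-G}, \cite[section 2]{G})
\begin{align}
\Phi^{\widehat S}_{c_1}(z)&=\Phi^S_{c_1}(z),&\Phi^{\widehat S}_{c_1}(E^2z)&=0,\label{bl0}\\
\Phi^{\widehat S}_{c_1+E}(Ez)&=-\Phi^S_{c_1}(z),&\Phi^{\widehat S}_{c_1+E}(E^3z)&=\Phi^S_{c_1}(\pt\,z).\label{bl1}
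\end{align}
We use \eqref{bl0} only when $c_1$ is not divisible by $2$. When $c_1$ is divisible by $2$, the first formula in \eqref{bl1} is the usual definition of the invariants outside the stable range.

\section{A recursion for rational surfaces}

\begin{nota}
Let $(e_i)$ be a basis of $H_2(S,\Q)$ and $(q^{ij})$ the inverse of the intersection matrix. We put $\kappa=\kappa_S=\sum q^{ij}e_ie_j\in A_2(S)$. Let $\Delta$ be the $\Q[\pt]$-linear operator on $A(S)$ with $\Delta(\alpha^a)=a(a-1)q_S(\alpha)\alpha^{a-2}$. We say that a linear form $\Phi$ on $A(S)$ satisfies the recursion in degree $N$ if
\begin{equation}\label{R}
\Phi(\kappa z)=(N+3)\,\Phi(\pt\,z)-\Phi\Big(\Delta z+8\frac{\partial z}{\partial\pt}\Big)\qquad\text{for all }z\in A_{N-2}(S).
\end{equation}
\end{nota}

\begin{lem}\label{heat}
Every $\delta_\xi$ satisfies the recursion in all degrees.
\end{lem}

\begin{proof}
Write $\alpha=\sum\alpha_ie_i$, $q=q_S(\alpha)$, $\ell=\sqrt{-1}(\xi\cdot\alpha)/(2f)$ and $\Psi=\Psi_\xi$. Consider the operators $\square=\sum q^{ij}\partial_{\alpha_i}\partial_{\alpha_j}$ and $\mathcal E=\sum\alpha_i\partial_{\alpha_i}$. We have $\partial_y\Psi=u\Psi$, $\mathcal E\Psi=(\ell+2Tq)\Psi$ and
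$$\square\Psi=\Big(-\frac{\xi^2}{4f^2}+4T\ell+4T^2q+2b_2(S)T\Big)\Psi.$$
By lemma \ref{diff},
$$D(f^{-2}\Psi)=\Big(-\frac{\xi^2}{4f^2}-2K_S^2T-(\ell+5)(u-4T)+(1-2uT+4T^2)q+(8-2u^2)y\Big)\Psi.$$
Subtracting and using $b_2(S)+K_S^2=10$, we obtain
$$\square\Psi-D(f^{-2}\Psi)=\big(u(\ell+2Tq)+2yu^2+5u-q-8y\big)\Psi.$$
Since $\CT\circ D=0$, the series $Z=\delta_\xi(e^{\alpha+y\,\pt})$ solves
$$\square Z=(\mathcal E+2y\partial_y+5)\,\partial_yZ-(q+8y)Z.$$
Now $\square Z=\delta_\xi(\kappa\,e^{\alpha+y\,\pt})$. The terms of degree $a$ in $\alpha$ and degree $j$ in $y$ give \eqref{R} for $z=\alpha^a\pt^j$, because $a+2j+5=N+3$. These elements span $A(S)$.
\end{proof}

\begin{thm}\label{rec}
Let $S$ be a rational surface, $c_1\in H^2(S,\Z)$ and $L$ a generic ample class. Then $\Phi^{S,L}_{c_1}$ satisfies the recursion \eqref{R}.
\end{thm}

\begin{proof}
We first show that the recursion descends from a blowup. We have $\kappa_{\widehat S}=\kappa_S-E^2$. Let $z\in A_{N-2}(S)$. If $c_1$ is not divisible by $2$, then by \eqref{bl0} the recursion for $\Phi^{\widehat S}_{c_1}$ at $z$ is the recursion for $\Phi^S_{c_1}$ at $z$. For any $c_1$ we can instead apply the recursion for $\Phi^{\widehat S}_{c_1+E}$ in degree $N+1$ to $Ez$. As $\Delta(Ez)=E\Delta z$, formula \eqref{bl1} turns it into
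$$-\Phi^S_{c_1}(\kappa_Sz)-\Phi^S_{c_1}(\pt\,z)=-(N+4)\Phi^S_{c_1}(\pt\,z)+\Phi^S_{c_1}\Big(\Delta z+8\frac{\partial z}{\partial\pt}\Big),$$
which is again \eqref{R}.

So we may blow up. After one blowup we can assume that $c_1$ is not divisible by $2$. After further blowups there is a birational morphism $S\to\P_2$. Let $H$ be the pullback of a line, and blow up one more general point, with exceptional divisor $E$. Then $F=H-E$ is the fibre class of a ruling, and one of $c_1$, $c_1+E$ has odd degree on $F$.

We are thus reduced to the situation of lemma \ref{van}. By that lemma and theorem \ref{wall}, $\Phi^{S,L}_{c_1}$ is a finite sum of forms $\delta_\xi$ in degrees at most $N$. Now apply lemma \ref{heat}. Note that if $L\cdot K_S<0$ at the start, then only good walls occur, since $F\cdot K_S=-2$.
\end{proof}

Induction on the exponent of $\pt$ gives the following.

\begin{cor}
The restriction of $\Phi^{S,L}_{c_1}$ to the polynomials on $H_2(S,\Q)$ determines $\Phi^{S,L}_{c_1}$.
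\end{cor}

\section{The Donaldson invariants of the projective plane}

Let $H\in H_2(\P_2,\Z)$ be the class of a line. We write $\Phi_0$ and $\Phi_H$ for the $SU(2)$- and the $SO(3)$-invariants. Here $\kappa=H^2\in A_2(\P_2)$. So for $N=a+2j+2$ both satisfy
\begin{equation}\label{RP}
(N+3)\Phi(H^a\pt^{j+1})=\Phi(H^{a+2}\pt^j)+a(a-1)\Phi(H^{a-2}\pt^j)+8j\,\Phi(H^a\pt^{j-1}).
\end{equation}

\subsection{The $SU(2)$-case}

\begin{thm}\label{su}
Let $N\equiv1\pmod4$ and $0\le j\le(N-5)/4$. Then $\Phi_0(H^{N-2j}\pt^j)>0$.
\end{thm}

\begin{proof}
For $j=0$ the invariant is the degree of the Barth map times the degree of its image. It is positive because the Barth map is generically finite (see the introduction of \cite{E-LP-S}). Now let $j\ge1$ and apply \eqref{RP} with $j-1$ in place of $j$. The first term on the right has degree $N$ and contains $j-1$ point classes. The other two have degree $N-4$ and contain at most $j-1\le(N-9)/4$ point classes. The result follows by induction on $j$.
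\end{proof}

\subsection{The $SO(3)$-case}

\begin{nota}
For $0\le k\le2n$ we put
$$b_{n,k}=16^n\,\Phi_H(H^{2k}\pt^{2n-k}),\qquad b_n=b_{n,0},\qquad B_{4n}=\sum_kb_{n,k}h^{2k}p^{2n-k}.$$
These are the polynomials listed in \cite[theorem 4.4]{E-G}, for instance $B_4=3h^4+5h^2p+19p^2$. (The factor printed in the definition there is $4^n$, but the table uses $16^n$.)

In all sums $o$ runs through the odd and $e$ through the even positive integers. We put
$$C=\sum_o\sigma(o)x^o+\sum_{o<e}(o+e)x^{oe}=x+3x^2+4x^3+5x^4+\dots,\qquad R=\sum_{e<o}(o+e)x^{oe}.$$
\end{nota}

The following identity belongs to the theory of Appell--Lerch sums \cite{Z}; compare \cite{M-O2}. We include a proof.

\begin{lem}\label{appell}
We have $\displaystyle f\sum_{a\ge l\ge1}(-1)^{a-l}x^{a^2-(l-1/2)^2}=C$.
\end{lem}

\begin{proof}
Call the left hand side $C'$, and let $C^{ev}$ be the even part of $C$. Put $J=\prod_{n>0}(1-x^{2n})^3=x^{-1/4}f\theta_4$ and, with sums over $n\in\Z$,
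$$\Theta=\sum(-1)^nx^{n(n+1)}\zeta^n,\quad\Lambda=\sum\frac{(-1)^nx^{n(n+1)}\zeta^n}{1-x^{2n}\zeta},\quad\wp=\sum\frac{x^{2n}\zeta}{(1-x^{2n}\zeta)^2}.$$
Under $\zeta\mapsto x^2\zeta$ both $\Theta$ and $\Lambda$ are multiplied by $-x^{-2}\zeta^{-1}$. So $J\Lambda/\Theta+\wp$ is a meromorphic function on $\C^*/x^{2\Z}$, whose only possible pole is $\zeta=1$.

For $\zeta=\exp(t)$, Jacobi's identity gives $\zeta^{1/2}\Theta=J(t+E_2t^3/24+O(t^5))$. Moreover $\wp=t^{-2}-E_2/12+O(t^2)$. Pairing the terms $n$ and $-n$ of $\Lambda$, we get $\zeta^{1/2}\Lambda=-t^{-1}+ct+O(t^3)$ with
$$c=\frac1{24}+\sum_{n\ge1,\,l\ge0}(-1)^n(2n+2l+1)x^{n(n+2l+1)}=\frac1{24}+R-C^{ev}.$$
So the poles cancel, and
$$J\Lambda/\Theta+\wp=\sum_{n>0}\sigma(n)x^{2n}+R-C^{ev}.$$

Now put $\zeta=x^{-1}$. Then $\Theta=\theta_4$ and $\wp=2\sum_{o}\sum_{k>0}kx^{ok}$. Also $\Lambda=2\sum_{n>0}(-1)^nx^{n^2}/(1-x^{2n-1})$, and setting $n=a-l+1$ shows that $J\Lambda/\Theta=-2C'$. Hence
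$$2C'=\Big(2\sum_{o}\sum_{k>0}kx^{ok}-\sum_{n>0}\sigma(n)x^{2n}\Big)-R+C^{ev}.$$
In the bracket the coefficient of $x^o$ is $2\sigma(o)$. For $v\ge1$ the coefficient of $x^{2^vo}$ is $(2^v+1)\sigma(o)$, the same as in $R+C^{ev}$. Thus $C'=C$.
\end{proof}

\begin{thm}\label{so}
The $SO(3)$-invariants of $\P_2$ are given in all degrees by
\begin{align}
b_{n,0}&=\CT\big(w(w+64)^nC\big),\label{seed}\\
b_{n,k+1}&=(4n+3)\,b_{n,k}-32k(2k-1)\,b_{n-1,k-1}-128(2n-k-1)\,b_{n-1,k}\label{brec}
\end{align}
for $0\le k<2n$, where terms with coefficient zero are omitted. All $b_{n,k}$ are positive integers.
\end{thm}

\begin{proof}
Formula \eqref{brec} is \eqref{RP} for $a=2k$ and $j=2n-k-1$.

For \eqref{seed} we argue as in \cite{G}. Apply \eqref{bl0}, lemma \ref{van} and theorem \ref{wall} to the blowup of $\P_2$ in a point. The classes that occur are $\xi=(2l-1)H-2aE$ with $a\ge l\ge1$, and the sign in \eqref{delta} is $(-1)^{a-l}$. By lemma \ref{appell} we get $\Phi_H(\pt^{2n})=\CT(u^{2n}wC)$. Now use $16u^2=w+64$.

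The two formulas show that the $b_{n,k}$ are integers. The moduli space of stable sheaves with $c_1=H$ and $c_2=n+1$ is an irreducible projective variety of dimension $4n$. On it a positive multiple of $\mu(H)$ is the pullback of an ample class under the morphism to the Uhlenbeck compactification. This morphism is injective on the nonempty open set of vector bundles (\cite{Li}, \cite[section 8.2]{H-L}). Hence $b_{n,2n}>0$. By \eqref{brec}, $(4n+3)b_{n,k}$ is the sum of $b_{n,k+1}$ and nonnegative multiples of coefficients of $B_{4n-4}$. Positivity follows by induction on $n$ and descending induction on $k$.
\end{proof}

For example \eqref{seed} gives $b_0,\dots,b_3=1,\,19,\,680,\,29557$. Then \eqref{brec} gives
$$5=7\cdot19-128,\qquad3=7\cdot5-32,\qquad8155=15\cdot29557-640\cdot680,$$
in agreement with \cite{E-G}.

\subsection{The powers of $2$}
Let $v$ be the $2$-adic valuation and $\gamma(m)$ the number of ones in the binary expansion of $m$.

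\begin{defn}
We call $n$ \emph{uniform} if all coefficients of $B_{4n}$ have the same valuation. We then denote it by $l(n)$.
\end{defn}

By theorem \ref{so}, conjecture 4.5 of \cite{E-G} holds in degree $4n$ if and only if $n$ is uniform.

\begin{prop}\label{crit}
Let $n\ge1$.
\begin{enumerate}
\item If $2^t$ divides $B_{4n-4}$, then $b_{n,k}\equiv(4n+3)^kb_n\pmod{2^{t+5}}$ for all $k$. In particular $n$ is uniform if $v(b_n)\le t+4$.
\item If $n-1$ is uniform and $v(b_n)\ge l(n-1)+5$, then $v(b_{n,1})\ne v(b_{n,2})$.
\end{enumerate}
So if $n-1$ is uniform, then $n$ is uniform if and only if $v(b_n)\le v(b_{n-1})+4$.
\end{prop}

\begin{proof}
Part (1) is immediate from \eqref{brec}. For (2) put $t=l(n-1)+5$. Then $v(b_{n,1})\ge t$ by (1). On the other hand
$$b_{n,2}-(4n+3)b_{n,1}=-32\,b_{n-1}-256(n-1)\,b_{n-1,1}$$
has valuation exactly $t$. This is impossible if $v(b_{n,1})=v(b_{n,2})\ge t$.
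\end{proof}

We therefore have to study $v(b_n)$. For a Laurent series $g=\sum g_jx^j$ let $g|U=\sum g_{2j}x^j$. We put
$$a_m=\CT(w^mC),\qquad a_k^+=\CT\big(w^k\,(C|U)\big).$$
By \eqref{seed},
\begin{equation}\label{ba}
b_n\equiv a_{n+1}+64n\,a_n\pmod{2^{12}}.
\end{equation}
Statements like (1) below, involving binary digits, occur in \cite{Br} and \cite{J-K-M}.

\begin{lem}\label{digits}
\begin{enumerate}
\item $v(\CT w^m)=3\gamma(m)$ for all $m\ge0$.
\item For $k\ge2$ we have $a_{2k}\equiv a_k^+\pmod{2^7}$ and $a_{2k+1}\equiv-24(2k+1)a_k^+\pmod{2^{11}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=\theta_2^4/\theta_3^4$. Then $w(x)=16(1-\lambda)^2/\lambda$ and $w(-x)=16/(\lambda(\lambda-1))$. The product formula for $w$ gives $w(x)w(-x)=-w(x^2)$. It follows that
$$w(x)+w(-x)=-48-\frac{16\lambda^2}{1-\lambda}=-48-\frac{2^{12}}{w(x^2)}.$$
Expressing power sums through elementary symmetric functions, we get
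$$w^m|U=\frac12\sum_{\substack{0\le r\le m\\ r\equiv m\ (2)}}t_{m,r}\,(-48-2^{12}w^{-1})^r\,w^{(m-r)/2}.$$
Here the $t_{m,r}$ are integers, with $t_{m,0}=2$ for even $m$ and $t_{m,1}=m$ for odd $m$. Thus there are integers $c_i$, $c_i'$, depending on $k$, with
\begin{equation}\label{U}
\begin{split}
w^{2k}|U&=w^k+\sum_{i\ge1}2^{8i-1}c_i\,w^{k-i},\\
w^{2k+1}|U&=-24(2k+1)w^k+\sum_{i\ge1}2^{8i+3}c_i'\,w^{k-i}.
\end{split}
\end{equation}
We have $\CT w^{k-i}=0$ for $i>k$, and $\gamma(k-i)\ge\gamma(k)-i$ for $i\le k$. So (1) follows by induction on $m$, since in both formulas the first term contributes the smallest valuation.

The odd part of $C$ is $\theta_2^4/16$, and $\theta_2^4\,dx/x=d\lambda/(1-\lambda)$. Its contribution to $a_m$ is therefore
$$16^{m-1}\operatorname{res}_{\lambda=0}\,(1-\lambda)^{2m-1}\lambda^{-m}d\lambda\ \in\ 16^{m-1}\Z.$$
The even part of $C$ contributes $\CT\big((w^m|U)(C|U)\big)$. So (2) follows from \eqref{U}.
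\end{proof}

\begin{lem}\label{tau}
Let $m>0$ and $\nu=v(m)$, and write $w^m=\sum_{j\le m}\tau_jx^{-j}$, with $\tau_j=0$ for $j>m$. Then
\begin{equation}\label{taurec}
(j-m)\tau_j=24m\sum_{i>j}\tau_i\,\sigma'(i-j).
\end{equation}
In particular $v(\tau_j)\ge\nu+3-v(j)$ if $v(j)<\nu$. Furthermore
$$a_m\equiv-\frac{\tau_0}{24}-\sum_{e<o}(o+e)\tau_{oe}\pmod{2^\nu},$$
and only terms with $e<\sqrt m$ occur in this sum.
\end{lem}

\begin{proof}
Formula \eqref{taurec} says that $Dw^m=-mGw^m$. This also shows $\CT(w^mG)=0$. By the definition of $C$,
$$C=\frac{G-1}{24}+\sum_{o,e}e\,x^{oe}-R.$$
The middle term contributes $\sum e\,\tau_{oe}$ to $a_m$. Each summand is divisible by $2^\nu$, trivially if $v(e)\ge\nu$ and by the estimate for $v(\tau_j)$ otherwise.
\end{proof}

\begin{thm}\label{true}
Let $M$ be odd with $\gamma(M)\le3$, and let $m=2^\nu M$ with $2^\nu\ge256M$. Then $m-1$ and $m$ are uniform, with $l(m-1)=3\gamma(M)-3$ and $l(m)=3\gamma(M)$.
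\end{thm}

\begin{proof}
Write $\gamma=\gamma(M)$. In lemma \ref{tau} we have $e<\sqrt m\le2^{\nu-4}$, so $2^7$ divides each $\tau_{oe}$ in the sum. Also $\nu\ge8$. Lemma \ref{digits}(1) now gives $v(a_m)=3\gamma-3\le6$. By lemma \ref{digits}(2) we get $v(a_{m+1})=3\gamma$ and $8\mid a_{m-1}$. So \eqref{ba} shows
$$8\mid b_{m-2},\qquad v(b_{m-1})=3\gamma-3,\qquad v(b_m)=3\gamma.$$
We apply proposition \ref{crit}(1) three times. It shows in turn that $8$ divides $B_{4m-8}$, that $m-1$ is uniform, and that $m$ is uniform.
\end{proof}

\subsection{A counterexample}
Lemma \ref{digits} suggests that $v(b_{m-1})$ will be too large once $\gamma(m)=4$. We take $m=7680=15\cdot2^9$.

\begin{lem}\label{big}
$a_{7680}$ is divisible by $2^8$.
\end{lem}

\begin{proof}
We use lemma \ref{tau} with $\nu=9$. By lemma \ref{digits}, $v(\tau_0/24)=9$. The terms with $v(e)\le4$ are divisible by $2^8$. As $e<88$, only $e=32$ and $e=64$ remain.

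We have $24m=90\cdot2^{11}$. So with $X=x^{2048}$,
$$x^mw^m\equiv\prod_{k\text{ odd}}(1-X^k)^{90}\equiv1+2X+X^2+2X^3+O(X^4)\pmod4.$$
Thus for $i>0$ we have $\tau_i\equiv0\pmod4$, except that
$$\tau_{7680}\equiv\tau_{3584}\equiv1,\qquad\tau_{5632}\equiv\tau_{1536}\equiv2\pmod4.$$
For $e=32$ and $e=64$, formula \eqref{taurec} reads
$$(o+e)\tau_{oe}=\frac{24m}{e}\cdot\frac{o+e}{o-m/e}\sum_{i>oe}\tau_i\,\sigma'(i-oe).$$
The second factor is a $2$-adic unit congruent to $1$ modulo $8$. We sum over $o>e$ and put $s(t)=\sum_{o<t}\sigma(o)$.

For $e=64$ the first factor is $45\cdot2^6$, and the four values of $i/e$ are $120$, $88$, $56$, $24$. Modulo $2^8$ the contribution is
$$45\cdot2^6\big(s(56)+2s(24)\big)=45\cdot2^6\,(966+2\cdot176)\equiv2^7.$$

For $e=32$ the first factor is $45\cdot2^7$, and the odd $\tau_i$ have $i/e=240$ and $112$. The contribution is $2^7(s(208)+s(80))$ modulo $2^8$. Now $\sigma(o)$ is odd exactly when $o$ is a square. There are $7$ odd squares below $208$ and $4$ below $80$. So this contribution is also $2^7$, and the two add up to $0$ modulo $2^8$.
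\end{proof}

\begin{lem}\label{odd}
$a^+_{3839}$ is odd.
\end{lem}

\begin{proof}
Let $\rho(j)$ be the number of odd divisors $o$ of $j$ with $o^2<2j$. Modulo $2$ we have
$$C|U\equiv\sum_{j>0}\rho(j)x^j,\qquad w^{-1}\equiv x\prod_{k>0}(1-x^{8k})^3\equiv\sum_ox^{o^2},$$
$$w^{3840}\equiv x^{-3840}\prod_{k\text{ odd}}(1-x^{2048k})^{45}\equiv x^{-3840}+x^{-1792}+O(x).$$
Hence $a^+_{3839}\equiv\sum_o\rho(3840-o^2)+\sum_o\rho(1792-o^2)$, where only positive arguments are taken. The prime factorisations and the values of $\rho$ are as follows.
$$\begin{array}{r|lr|lr||r|lr|lr}
o&3840-o^2&\rho&1792-o^2&\rho&o&3840-o^2&\rho&1792-o^2&\rho\\\hline
1&11\cdot349&2&3^2\cdot199&3&33&3\cdot7\cdot131&4&19\cdot37&3\\
3&3\cdot1277&2&1783&1&35&5\cdot523&2&3^4\cdot7&6\\
5&5\cdot7\cdot109&4&3\cdot19\cdot31&5&37&7\cdot353&2&3^2\cdot47&3\\
7&17\cdot223&2&3\cdot7\cdot83&4&39&3\cdot773&2&271&1\\
9&3\cdot7\cdot179&4&29\cdot59&2&41&17\cdot127&2&3\cdot37&2\\
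11&3719&1&3\cdot557&2&43&11\cdot181&2&&\\
13&3671&1&3\cdot541&2&45&3\cdot5\cdot11^2&7&&\\
15&3\cdot5\cdot241&4&1567&1&47&7\cdot233&2&&\\
17&53\cdot67&3&3^2\cdot167&3&49&1439&1&&\\
19&7^2\cdot71&4&3^3\cdot53&5&51&3\cdot7\cdot59&4&&\\
21&3\cdot11\cdot103&4&7\cdot193&2&53&1031&1&&\\
23&7\cdot11\cdot43&5&3\cdot421&2&55&5\cdot163&2&&\\
25&5\cdot643&2&3\cdot389&2&57&3\cdot197&2&&\\
27&3\cdot17\cdot61&5&1063&1&59&359&1&&\\
29&2999&1&3\cdot317&2&61&7\cdot17&2&&\\
31&2879&1&3\cdot277&2&&&&&
\end{array}$$
The two sums are $81$ and $54$.
\end{proof}

\begin{thm}\label{false}
In $B_{30716}$ the coefficients of $h^2p^{15357}$ and $h^4p^{15356}$ have different $2$-adic valuations. So conjecture 4.5 of \cite{E-G} is false.
\end{thm}

\begin{proof}
Lemmas \ref{odd} and \ref{digits}(2) give $v(a_{7679})=3$. By \eqref{ba} we get $v(b_{7678})=3$. So by proposition \ref{crit}(1) with $t=0$, the number $7678$ is uniform with $l(7678)=3$. By \eqref{ba} and lemma \ref{big},
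$$b_{7679}\equiv a_{7680}+64\cdot7679\,a_{7679}\equiv0\pmod{2^8}.$$
Now apply proposition \ref{crit}(2) with $n=7679$.
\end{proof}

\begin{rem}
We do not claim that this is the first counterexample, and we have not proved that there are infinitely many. By proposition \ref{crit}, the first one is the least $n$ with $v(b_n)\ge v(b_{n-1})+5$.
\end{rem}

\section{Wall-crossing formulas}

Let $\xi$ define a good wall in degree $N$, and put $d=(N+3+\xi^2)/4$ and $K^2=K_S^2$. Conjecture 5.1 of \cite{E-G}, which follows from \eqref{delta}, says that there are universal polynomials $Q_k(N,d,r,K^2)$ with
$$\delta_\xi(\alpha^{N-2r}\pt^r)=\frac{\varepsilon}{(-4)^r}\sum_{k}\frac{(N-2r)!\;Q_k}{(N-2r-2d+2k)!\,(d-k)!}\Big(\frac{\xi\cdot\alpha}2\Big)^{N-2r-2d+2k}q_S(\alpha)^{d-k}.$$
Here $\varepsilon=(-1)^{d+1-\xi\cdot(\xi-K_S)/2}$ is a sign which \cite{E-G} keeps separate from $\delta_\xi$. With $\ell=2N-2d+2K^2-24r$, put
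$$P_k=\binom{\ell+(13+3k)/2}{k}+(3N-288r)\binom{\ell+(7+3k)/2}{k-2}.$$
Conjecture 5.3 of \cite{E-G} has two parts. The first says that $Q_k-P_k$ has degree $k-2$. The second says that $Q_k$ and $Q_k-P_k$ have positive coefficients as polynomials in $N$, $-d$, $-r$, $K^2$.

\begin{thm}\label{wallthm}
\begin{enumerate}
\item For all $k\ge2$ the polynomial $Q_k-P_k$ has degree $k-2$.
\item For infinitely many $k$ the polynomial $Q_k(0,0,0,K^2)$ has a negative coefficient.
\end{enumerate}
\end{thm}

\begin{proof}
Put
$$Y=\tfrac12D\log\theta_3=x-2x^2+4x^3-\dots,\qquad g=\prod_{n>0}\frac{(1-x^{2n})^2}{(1+x^{2n-1})^2}.$$
The substitution $x\mapsto-x$ takes $\theta_4$, $V/(2x)$ and $x^{-1/4}f$ to $\theta_3$, $Y/x$ and $g$. So expanding \eqref{delta} gives
\begin{equation}\label{Qk}
Q_k=\operatorname{Coeff}_{x^k}\Big((Y/x)^{d-k}\,G(-x)^r\,\theta_3^{K^2}\,g^{-N-3}\Big).
\end{equation}

(1) The logarithm of the series in \eqref{Qk} is
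$$(\ell+2k+6)x+(\ell_2-2k+3)x^2+\dots,\qquad\ell_2=3N-288r-\ell,$$
and all its coefficients have degree at most $1$ in $N,d,r,K^2$. Hence the terms of $Q_k$ of degree at least $k-1$ are
$$\frac{\ell^k}{k!}+(k+7)\frac{\ell^{k-1}}{(k-1)!}+(3N-288r)\frac{\ell^{k-2}}{(k-2)!}.$$
The same is true of $P_k$. For $k\ge4$ the part of degree $k-2$ of $P_k$ is divisible by $\ell^{k-3}$. That of $Q_k$ is congruent to $\ell_2^2\ell^{k-4}/(2(k-4)!)$ modulo $\ell^{k-3}$. So the degree is exactly $k-2$. The cases $k=2,3$ are in \cite[proposition 5.2]{E-G}.

(2) For real $t\ge0$ put $F_t(y)=\sum_kQ_k(0,0,0,t)y^k$. Changing variables in the residue \eqref{Qk}, we get
$$F_t(Y)=\theta_3^t\,g^{-3}\,Y/DY.$$
For $0<x<1$ the numbers $2Y$ and $2DY$ are the mean and the variance of $n^2$ for the weights $x^{n^2}$ on $\Z$. In particular $DY>0$. For $x=\exp(-\epsilon)$ and $\epsilon\to0$, the theta transformation formula gives
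$$\theta_3\sim\sqrt{\pi/\epsilon},\qquad Y\sim1/(4\epsilon),\qquad DY\sim1/(4\epsilon^2).$$
Moreover $g^{-1}\le\prod_{n>0}(1-x^n)^{-2}=\exp(O(1/\epsilon))$. Therefore $F_t$ continues analytically along the whole positive real axis, and there $0<F_t(y)\le\exp(O(y))$ as $y\to\infty$.

Suppose that (2) is false. Then all but finitely many coefficients of each $F_t$ are nonnegative. By Pringsheim's theorem, such a series with finite radius of convergence is singular at the positive point of its circle of convergence. So every $F_t$ is entire, and the bound on the positive axis shows that it has order at most $1$.

The meromorphic function $F_1/F_0$ has the meromorphic $n$-th root $F_{1/n}/F_0$ for every $n$. So it has no zeros or poles, and by Hadamard's theorem it equals $\exp(cy)$ for some $c$. But $x=Y+2Y^2+\dots$, so that
$$F_1/F_0=\theta_3=1+2y+4y^2+\dots,$$
which is not of this form. This contradiction proves (2).
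\end{proof}

\begin{thebibliography}{K-M-M-N}

\bibitem[Br]{Br} B. Brent, \emph{Quadratic minima and modular forms}, Experiment. Math. 7 (1998).

\bibitem[E-G]{E-G} G. Ellingsrud, L. G\"ottsche, \emph{Wall-crossing formulas, Bott residue formula and the Donaldson invariants of rational surfaces}, arXiv:alg-geom/9506019.

\bibitem[E-LP-S]{E-LP-S} G. Ellingsrud, J. Le Potier, S. A. Str\o mme, \emph{Some Donaldson invariants of $\C\P^2$}, arXiv:alg-geom/9504007.

\bibitem[F-S]{F-S} R. Fintushel, R. Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. 143 (1996).

\bibitem[G]{G} L. G\"ottsche, \emph{Modular forms and Donaldson invariants for $4$-manifolds with $b_+=1$}, J. Amer. Math. Soc. 9 (1996).

\bibitem[G-N-Y]{G-N-Y} L. G\"ottsche, H. Nakajima, K. Yoshioka, \emph{Instanton counting and Donaldson invariants}, J. Differential Geom. 80 (2008).

\bibitem[G-Z]{G-Z} L. G\"ottsche, D. Zagier, \emph{Jacobi forms and the structure of Donaldson invariants for $4$-manifolds with $b_+=1$}, Selecta Math. 4 (1998).

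\bibitem[G-M-O]{G-M-O} M. Griffin, A. Malmendier, K. Ono, \emph{$SU(2)$-Donaldson invariants of the complex projective plane}, arXiv:1209.2743.

\bibitem[H-L]{H-L} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[J-K-M]{J-K-M} P. Jenkins, R. Keck, E. Moss, \emph{Congruences for coefficients of level $2$ modular functions with poles at $0$}, arXiv:1709.10189.

\bibitem[K-M-M-N]{K-M-M-N} G. Korpas, J. Manschot, G. Moore, I. Nidaiev, \emph{Mocking the $u$-plane integral}, arXiv:1910.13410.

\bibitem[K-L]{K-L} D. Kotschick, P. Lisca, \emph{Instanton invariants of $\C P^2$ via topology}, Math. Ann. 303 (1995).

\bibitem[Li]{Li} J. Li, \emph{Algebraic geometric interpretation of Donaldson's polynomial invariants}, J. Differential Geom. 37 (1993).

\bibitem[M-O1]{M-O1} A. Malmendier, K. Ono, \emph{$SO(3)$-Donaldson invariants of $\C P^2$ and mock theta functions}, Geom. Topol. 16 (2012).

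\bibitem[M-O2]{M-O2} A. Malmendier, K. Ono, \emph{Moonshine and Donaldson invariants of $\C P^2$}, arXiv:1207.5139.

\bibitem[Moc]{Moc} T. Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.

\bibitem[M-W]{M-W} G. Moore, E. Witten, \emph{Integration over the $u$-plane in Donaldson theory}, arXiv:hep-th/9709193.

\bibitem[Mu]{Mu} V. Mu\~noz, \emph{Donaldson invariants of non-simple type $4$-manifolds}, arXiv:math/9909165.

\bibitem[Q]{Q} Z. Qin, \emph{Moduli of stable sheaves on ruled surfaces and their Picard groups}, J. Reine Angew. Math. 433 (1992).

\bibitem[Z]{Z} S. Zwegers, \emph{Mock theta functions}, thesis, Utrecht, 2002.

\end{thebibliography}

\end{document}
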